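\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\W{\mathbb W}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\L{\mathscr L}\def\PP{\mathscr P_2}
\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}\def\si{\sigma}\def\nn{\nabla}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Ent}{Ent}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Cov}{Cov}

\title{\bf Sharp Log-Harnack Inequality and Bismut Formula for SDEs Driven by State and Distribution Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We prove the log-Harnack inequality for non-degenerate and degenerate McKean--Vlasov SDEs whose noise depends on both the state and the distribution. The short time rate is optimal. Besides Lipschitz continuity, the diffusion matrix has to satisfy a square Dini condition on its mixed differences, and this condition cannot be weakened. Without it the entropy bound loses exactly one logarithm. The same construction gives a Bismut formula for the intrinsic derivative and exponential ergodicity in entropy.
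\end{abstract}

\section{Introduction}

Let $d\ge1$, $m\ge0$ and $n=m+d$. Denote by $\PP$ the set of probability measures on $\R^n$ with finite second moment, and by $\W_2$ the quadratic Wasserstein distance. For a fixed $T>0$ we study the following system for $X_t=(X_t^{(1)},X_t^{(2)})\in\R^m\times\R^d$, $t\in[0,T]$:
\begin{equation}\label{E}
\begin{cases}
\d X_t^{(1)}=\{AX_t^{(1)}+MX_t^{(2)}\}\d t,\\
\d X_t^{(2)}=b_t(X_t,\L_{X_t})\d t+\si_t(X_t,\L_{X_t})\d W_t+\tilde\si_t(\L_{X_t})\d\tilde W_t.
\end{cases}
\end{equation}
Here $\L_{X_t}$ is the law of $X_t$, $W$ and $\tilde W$ are independent $d$-dimensional Brownian motions, the coefficients are measurable, and $a:=\si\si^*$ is bounded and uniformly elliptic. The coefficient $\tilde\si$ may vanish or be unbounded. If $m=0$, the equation is non-degenerate and we set $l=0$. If $m\ge1$, we assume Kalman's condition and let $l$ be the least integer such that
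$$\mathrm{Rank}[M,AM,\dots,A^{l-1}M]=m.$$

Write $P_t^*\mu$ for the law of $X_t$ when $\L_{X_0}=\mu$, and $P_tf(\mu)=\int f\,\d P_t^*\mu$. We are interested in the log-Harnack inequality
\begin{equation}\label{LH}
P_t\log f(\nu)\le\log P_tf(\mu)+C(t)\W_2(\mu,\nu)^2
\end{equation}
for positive bounded measurable $f$. It is equivalent to the bound $\Ent(P_t^*\nu|P_t^*\mu)\le C(t)\W_2(\mu,\nu)^2$ on the relative entropy.

For classical SDEs, Harnack inequalities were obtained in \cite{W11} for non-degenerate multiplicative noise and in \cite{GW,WZ} for degenerate additive noise. McKean--Vlasov equations with distribution free noise are treated in \cite{W18,RW21}. Huang and Wang \cite{HW} considered noise depending on the distribution only, that is, \eqref{E} with $\si=\lambda I_d$. They proved \eqref{LH} with $C(t)=c/t$ for $m=0$ and $C(t)=ct^{-(4l-1)}$ for $m\ge1$, as well as Bismut formulas and exponential ergodicity in entropy.

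Later work went in two directions. For $m=0$, Ren and Wang \cite{RW23} allowed $\si$ to depend on $(x,\mu)$ by means of a bi-coupling argument, which was extended in \cite{HRW}. These results need the spatial divergence of $a$ to be Lipschitz in $\mu$. For $m\ge1$, Qian, Ren and Wang \cite{QRW} reduced the entropy estimate to a power Harnack inequality and an integration by parts estimate. They verified both for noise independent of the state, and the initial cost again carries the factor $t^{-(4l-1)}$. As for derivative formulas with distribution dependent noise, Ma and Ren \cite{MR} recently obtained one for the extrinsic derivative.

We treat \eqref{E} for every $m\ge0$, with $\si$ depending on all variables. Suppose that the coefficients are Lipschitz and that $x\mapsto a_t(x,\mu)-a_t(x,\nu)$ has modulus of continuity $K\W_2(\mu,\nu)\,\omega$. Theorem \ref{T1} gives
\begin{equation}\label{MAIN}
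\Ent(P_t^*\nu|P_t^*\mu)\le c\,\W_2(\mu,\nu)^2\bigg(\frac1{t^{2l+1}}+\int_{1\wedge\W_2(\mu,\nu)}^1\frac{\omega(r)^2}r\,\d r\bigg).
\end{equation}
By Theorem \ref{T2}, both terms are sharp, the second one for every $\omega$. This goes beyond the results above in three ways.
\begin{itemize}
\item Degenerate noise may depend on the state. To our knowledge, \eqref{LH} is new in this case even for distribution free coefficients.
\item The exponent $4l-1$ is replaced by $2l+1$, which is optimal.
\item No derivative of $a$ has to be Lipschitz in $\mu$. Inequality \eqref{LH} holds for all equations with a given $\omega$ if and only if $\int_0^1\omega(r)^2r^{-1}\d r<\infty$. In particular, it can fail for Lipschitz coefficients, already when $n=1$.
\end{itemize}
Our coefficients are Lipschitz throughout, as in \cite{HW}. So we do not cover the Dini drifts of \cite{RW23,HRW} or the nonlinear first equation of \cite{QRW}.

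The idea is to split the difference of two diffusion matrices at the scale $\sqrt{t-s}$, where $s$ is the running time and $t$ the terminal time. The smooth part is converted into a drift without changing the time marginals. This is the drift in the entropy inequality of \cite{BRS}; as in \cite{RW23}, it is used only away from time zero. The rough part is absorbed by a coupling whose drift blows up at time $t$. That device comes from \cite{W11}, and we implement it with the classical minimum energy feedback of linear control theory. Related feedbacks are used in \cite{ACZ} for Langevin dynamics with additive noise. The conversion into a drift requires a bound on the Fisher information. We obtain it by convolving with a Gaussian whose covariance is a shrinking Gramian, a regularization that Hao and Zhang \cite{HZ} used for Krylov estimates. The term $\tilde\si$ is handled by conditioning on $\tilde W$, following \cite{HW}.

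Section 2 compares two classical diffusions. Section 3 proves \eqref{MAIN} and its sharpness. Sections 4 and 5 contain the Bismut formula and the exponential ergodicity in entropy.

\section{Entropy estimate for two diffusions}

Put
$$\bA=\begin{pmatrix}A&M\\0&0\end{pmatrix},\qquad \bB=\begin{pmatrix}0\\I_d\end{pmatrix},$$
with $\bA=0$ and $\bB=I_d$ if $m=0$. Then $l$ is the least integer such that $[\bB,\bA\bB,\dots,\bA^l\bB]$ has rank $n$. We write $\nn^{(2)}=\bB^*\nn$. The operator $\dv$ acts on $x^{(2)}$ only, and row by row on matrices. The norm $\|\cdot\|_\infty$ is the supremum in $x$. Constants $c$ may change from line to line. Unless stated otherwise, they depend only on $\bA,\bB,T$ and the data in the assumptions, and not on $t$ or the initial laws.

\subsection{A feedback control}

For $h\in(0,T]$ define
$$Q_h=\int_0^h\e^{-r\bA}\bB\bB^*\e^{-r\bA^*}\d r,\qquad |x|_h^2=\<Q_h^{-1}x,x\>.$$
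Note that
\begin{equation}\label{Q'}
Q_h'=\e^{-h\bA}\bB\bB^*\e^{-h\bA^*}=\bB\bB^*-\bA Q_h-Q_h\bA^*.
\end{equation}
The first estimate below is classical, see \cite{S}.

\begin{lem}\label{L1}
For $0\le r\le h\le T$ with $h>0$,
$$c^{-1}h^{2l+1}I_n\le Q_h\le chI_n,\qquad \det Q_h\le c\det Q_{h/2},\qquad \|Q_h^{-1/2}\e^{-r\bA}\bB\|_{HS}^2\le\frac ch.$$
\end{lem}

\begin{proof}
The upper bound on $Q_h$ is clear. For a unit vector $v$, expand $\bB^*\e^{-r\bA^*}v$ in $r$ up to order $l$. The equivalence of norms on polynomials of degree at most $l$ and the rank condition give $\<Q_hv,v\>\ge c^{-1}h^{2l+1}-ch^{2l+3}$. Since $Q_h$ increases with $h$, the lower bound follows.

The function $\det Q_h$ is real analytic on $\R$ and positive for $h>0$. Hence $q(h):=(\log\det Q_h)'\le c/h$ on $(0,T]$, and integration gives the second estimate. By \eqref{Q'},
$$q(h)=\|Q_h^{-1/2}\e^{-h\bA}\bB\|_{HS}^2=\|Q_h^{-1/2}\bB\|_{HS}^2-2\tr\bA.$$
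The third estimate follows from $Q_h\ge Q_r$ if $r\ge h/2$, and from $Q_h\ge\e^{-r\bA}Q_{h-r}\e^{-r\bA^*}$ if $r\le h/2$.
\end{proof}

From now on $t\in(0,T]$ is fixed.

\begin{lem}\label{L2}
Let $(V_s)_{s\in[0,t)}$ satisfy
$$\d V_s=(\bA-\bB\bB^*Q_{t-s}^{-1})V_s\,\d s+\bB\Delta_s\,\d W_s,\qquad \|\Delta_s\|\le c_0|V_s|+z_s,$$
where $\Delta$ and $z$ are progressively measurable. Then, with $c$ depending also on $c_0$,
$$\sup_{s<t}\frac{\E|V_s|^2}{t-s}+\E\int_0^t|\bB^*Q_{t-s}^{-1}V_s|^2\d s\le c\,\E|V_0|_t^2+c\,\E\int_0^t\frac{z_s^2}{t-s}\d s.$$
\end{lem}

\begin{proof}
By \eqref{Q'} and It\^o's formula, there is a local martingale $N$ such that
$$\d|V_s|_{t-s}^2=\big\{-|\bB^*Q_{t-s}^{-1}V_s|^2+\|Q_{t-s}^{-1/2}\bB\Delta_s\|_{HS}^2\big\}\d s+\d N_s.$$
Lemma \ref{L1} gives $|V_s|^2\le c(t-s)|V_s|_{t-s}^2$, and therefore
$$\|Q_{t-s}^{-1/2}\bB\Delta_s\|_{HS}^2\le\frac{c\|\Delta_s\|^2}{t-s}\le c|V_s|_{t-s}^2+\frac{cz_s^2}{t-s}.$$
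The claim follows by localization, Gronwall's lemma and Fatou's lemma.
\end{proof}

\subsection{Fisher information}

Consider the SDE
\begin{equation}\label{SDE}
\d X_s=\bA X_s\,\d s+\bB\big\{b_s(X_s)\d s+\sqrt{a_s}(X_s)\d W_s\big\},\qquad s\in[0,t],\quad \L_{X_0}\in\PP,
\end{equation}
under the following assumption.
\begin{enumerate}
\item[{\bf(H)}] $a$ is symmetric, $b_\cdot(0)\in L^1([0,t])$, and there are $K\ge1$ and $\kappa\ge0$ with $\int_0^t\kappa_s\d s\le K$ such that
$$K^{-1}I_d\le a_s\le KI_d,\quad \|a_s(x)-a_s(y)\|\le K|x-y|,\quad |b_s(x)-b_s(y)|^2\le\kappa_s|x-y|^2.$$
\end{enumerate}
Our constants do not depend on $b_\cdot(0)$. For symmetric matrices $P\ge K^{-1}I_d$ and $P'\ge0$ we have
\begin{equation}\label{SQ}
\|\sqrt P-\sqrt{P'}\|_{HS}\le\sqrt K\,\|P-P'\|_{HS}.
\end{equation}
To see this, pair the identity $P-P'=\sqrt PD+D\sqrt{P'}$ with $D=\sqrt P-\sqrt{P'}$. Thus $\sqrt{a_s}$ is Lipschitz and \eqref{SDE} is well-posed.

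\begin{lem}\label{L3}
Assume {\bf(H)}. There is a unique $\R^d$-valued $\zeta\in L^2([t/2,t]\times\R^n;\d s\,\L_{X_s})$ such that
\begin{equation}\label{IBP}
\int_{t/2}^t\E[\dv\psi_s(X_s)]\d s=-\int_{t/2}^t\E[\<\psi_s,\zeta_s\>(X_s)]\d s
\end{equation}
for every bounded measurable $\psi$ with $\psi_s\in C^1(\R^n;\R^d)$ and $\int_{t/2}^t\|\dv\psi_s\|_\infty\d s<\infty$. Moreover,
$$\int_{t/2}^t\E|\zeta_s(X_s)|^2\d s\le c.$$
\end{lem}

If $X_s$ has a smooth positive density $p_s$, then $\zeta_s=\nn^{(2)}\log p_s$. We call $\zeta$ the score of $X$.

\begin{proof}
By the Riesz representation theorem, it is enough to prove
\begin{equation}\label{RZ}
\bigg|\int_{t/2}^t\E[\dv\psi_s(X_s)]\d s\bigg|^2\le c\int_{t/2}^t\E|\psi_s(X_s)|^2\d s.
\end{equation}
By the Cauchy--Schwarz inequality, we may assume that $X_0$ is deterministic.

(a) Let $\beta_s=\E|b_s(X_s)-\E b_s(X_s)|^2$, so that $\beta_s\le\kappa_s\E|X_s-\E X_s|^2$. We have
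$$X_s-\E X_s=\int_0^s\e^{(s-r)\bA}\bB\big\{(b_r(X_r)-\E b_r(X_r))\d r+\sqrt{a_r}(X_r)\d W_r\big\}.$$
Gronwall's lemma gives $\int_0^t\beta_s\d s\le c$. Pairing the same identity with a vector, and using the Cauchy--Schwarz inequality and It\^o's isometry, we get
\begin{equation}\label{COV}
\Cov(X_t)\le c\,\e^{t\bA}Q_t\e^{t\bA^*}.
\end{equation}

(b) Let $\lambda=1/(2K)$ and $\eta\in(0,1)$, and put
$$h_s=(t/2-s)^+,\qquad \Gamma_s=\lambda Q_{h_s}+\eta\,\e^{s\bA}\e^{s\bA^*},\qquad \tilde a_s=a_s-\lambda1_{\{s<t/2\}}I_d\ge\lambda I_d.$$
By \eqref{Q'}, $\Gamma_s'=\bA\Gamma_s+\Gamma_s\bA^*-\lambda1_{\{s<t/2\}}\bB\bB^*$. Let $N_s$ be a centered Gaussian vector with covariance $\Gamma_s$ and density $g_s$, independent of $X$. Then $X_s+N_s$ has density $\rho_s(y)=\E g_s(y-X_s)$. It\^o's formula and $\Gamma_s\nn g_s(z)=-zg_s(z)$ yield
\begin{gather*}
\partial_s\rho_s(y)=-\nn\cdot\big\{\rho_s(y)\bA y+\bB J_s(y)\big\},\\
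J_s(y):=\E\Big[\Big\{b_s(X_s)+\tfrac12\tilde a_s(X_s)\bB^*\Gamma_s^{-1}(y-X_s)\Big\}g_s(y-X_s)\Big].
\end{gather*}
All moments of $X_s$ are bounded on $[0,t]$. Hence $\rho_s$, $J_s$ and their spatial derivatives decay faster than any power of $|y|$, with bounds integrable in $s$. Jensen's inequality gives $|\log\rho_s(y)|\le C(1+|y|^2)$, where $C$ may depend on $\eta$ and on the solution. So $\mathcal H(s):=\int\rho_s\log\rho_s$ is absolutely continuous, and we may integrate by parts.

Set
$$S_s:=\nn^{(2)}\log\rho_s(X_s+N_s)=-\E[\bB^*\Gamma_s^{-1}N_s\,|\,X_s+N_s],$$
so that $\E S_s=0$. Dropping the index $s$, we obtain
\begin{align*}
\mathcal H'+\tr\bA&=\E\big\<S,\ b(X)+\tfrac12\tilde a(X)\bB^*\Gamma^{-1}N\big\>\\
&=\E\<S,b(X)-\E b(X)\>-\tfrac12\E\<S,\tilde a(X+N)S\>\\
&\qquad+\tfrac12\E\big\<S,\{a(X)-a(X+N)\}\bB^*\Gamma^{-1}N\big\>\\
&\le-\frac\lambda4\E|S|^2+c\beta+c\,\E\big[|N|^2|\bB^*\Gamma^{-1}N|^2\big].
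\end{align*}
Since $N_s$ is Gaussian, Lemma \ref{L1} bounds the last expectation by
$$3\tr(\Gamma_s)\tr(\bB^*\Gamma_s^{-1}\bB)\le\frac{c(h_s+\eta)}{h_s\vee\eta}\le c.$$
The density $\rho_0$ is Gaussian, and Gaussian laws minimize $\int\rho\log\rho$ for a given covariance. Therefore
$$\frac\lambda4\int_0^t\E|S_s|^2\d s\le c+\mathcal H(0)-\mathcal H(t)\le c+\frac12\log\frac{\det(\Cov(X_t)+\Gamma_t)}{\det\Gamma_0}.$$
By \eqref{COV} and $\det Q_t\le c\det Q_{t/2}$, this gives $\limsup_{\eta\downarrow0}\int_0^t\E|S_s|^2\d s\le c$.

(c) We have $\E[\dv\psi_s(X_s+N_s)]=-\E\<\psi_s(X_s+N_s),S_s\>$. For $s\ge t/2$, $\Gamma_s\to0$ as $\eta\downarrow0$. So \eqref{RZ} follows from (b), the Cauchy--Schwarz inequality and dominated convergence.
\end{proof}

\subsection{The entropy estimate}

Let $X$ solve \eqref{SDE}, and let $\bar X$ solve it with coefficients $(\bar a,\bar b)$. The initial values may have any joint law.

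\begin{thm}\label{T0}
Assume {\bf(H)} for $(a,b)$ and $(\bar a,\bar b)$. Let $F$ be a bounded measurable map from $[0,t)\times\R^n$ to the symmetric $d\times d$ matrices such that $F_s\in C^1$, $F_s=0$ for $s<t/2$, and $\hat a:=a-F\ge0$. Then $\Ent(\L_{X_t}|\L_{\bar X_t})\le c\,\mathcal E$, where
\begin{align*}
\mathcal E:={}&\E|X_0-\bar X_0|_t^2+\sup_{s<t}\|F_s\|_\infty^2\\
&+\int_0^t\Big(\|b_s-\bar b_s\|_\infty^2+\|\dv F_s\|_\infty^2+\frac{\|a_s-\bar a_s-F_s\|_\infty^2}{t-s}\Big)\d s.
\end{align*}
\end{thm}

\begin{proof}
We may assume that $\mathcal E<\infty$.

(a) Let $\zeta$ be the score of $X$. Put $w_s=-\frac12(\dv F_s+F_s\zeta_s)$ for $s\ge t/2$, and $w_s=0$ for $s<t/2$. By Lemma \ref{L3}, $\int_0^t\E|w_s(X_s)|^2\d s\le c\mathcal E$. For $f\in C_c^{1,2}((0,t)\times\R^n)$, formula \eqref{IBP} with $\psi=F\nn^{(2)}f$ reads
$$\frac12\int_0^t\E\big[\tr(F_s\nn^{(2)}\nn^{(2)}f_s)(X_s)\big]\d s=\int_0^t\E\big[\<w_s,\nn^{(2)}f_s\>(X_s)\big]\d s.$$
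Hence $(\L_{X_s})$ also solves the Fokker--Planck equation with diffusion matrix $\bB\hat a\bB^*$ and drift $\bA x+\bB(b+w)$.

We now use the superposition principle \cite[Theorem 2.5]{Tr}. It concerns a weakly continuous curve of probability measures $(\mu_s)$ solving a Fokker--Planck equation whose Borel coefficients are integrable for $\d s\,\mu_s(\d x)$. It states that such a curve is the family of marginals of a solution to the associated martingale problem. So, on some filtered probability space, there is a weak solution of
$$\d\hat X_s=\bA\hat X_s\d s+\bB\big\{(b_s+w_s)(\hat X_s)\d s+\sqrt{\hat a_s}(\hat X_s)\d W_s\big\}$$
with $\L_{\hat X_s}=\L_{X_s}$ for all $s\in[0,t]$. After enlarging the space, we take an $\mathscr F_0$-measurable $Y_0$ such that $(\hat X_0,Y_0)$ has the law of $(X_0,\bar X_0)$.

(b) Write $\bar\si=\sqrt{\bar a}$. The equation
$$\d V_s=(\bA-\bB\bB^*Q_{t-s}^{-1})V_s\d s+\bB\big\{\bar\si_s(\hat X_s+V_s)-\sqrt{\hat a_s}(\hat X_s)\big\}\d W_s,\qquad V_0=Y_0-\hat X_0,$$
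is Lipschitz in $V$ on compact subintervals of $[0,t)$, so it has a unique solution on $[0,t)$. By \eqref{SQ}, Lemma \ref{L2} applies with $z_s=c\|a_s-\bar a_s-F_s\|_\infty$. It gives
\begin{equation}\label{V}
\sup_{s<t}\frac{\E|V_s|^2}{t-s}+\E\int_0^t|\bB^*Q_{t-s}^{-1}V_s|^2\d s\le c\mathcal E.
\end{equation}
The process $Y=\hat X+V$ satisfies
\begin{equation}\label{Y}
\d Y_s=\bA Y_s\d s+\bB\big\{\bar b_s(Y_s)\d s+\bar\si_s(Y_s)(\d W_s+\gamma_s\d s)\big\},\qquad s<t,
\end{equation}
where
\begin{equation}\label{GA}
\gamma_s:=\bar\si_s(Y_s)^{-1}\big\{(b_s+w_s)(\hat X_s)-\bar b_s(Y_s)-\bB^*Q_{t-s}^{-1}V_s\big\}.
\end{equation}
By (a), \eqref{V} and {\bf(H)}, we have $\E\int_0^t|\gamma_s|^2\d s\le c\mathcal E$.

(c) For $k\ge1$ let $\tau_k=t\wedge\inf\{s:\int_0^s|\gamma_r|^2\d r\ge k\}$, so that $\P(\tau_k<t)\le c\mathcal E/k$. Let $Y^k$ solve \eqref{Y} on $[0,t]$ from $Y_0$, with $\gamma1_{[0,\tau_k)}$ in place of $\gamma$. Then $Y^k=Y$ on $[0,\tau_k)$. By \eqref{V}, $V_s\to0$ in $L^2$ as $s\uparrow t$. Hence $Y_t^k=\hat X_t$ a.s.\ on $\{\tau_k=t\}$. Define
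$$R_s^k=\exp\Big(-\int_0^{s\wedge\tau_k}\<\gamma_r,\d W_r\>-\frac12\int_0^{s\wedge\tau_k}|\gamma_r|^2\d r\Big).$$
By Girsanov's theorem and weak uniqueness, $Y^k$ has the law of $\bar X$ under $R_t^k\P$. Taking images does not increase relative entropy, so
$$\Ent(\L_{Y_t^k}|\L_{\bar X_t})\le\Ent(\P|R_t^k\P)=\frac12\E\int_0^{\tau_k}|\gamma_s|^2\d s\le c\mathcal E.$$
As $k\to\infty$, $Y_t^k\to\hat X_t$ in probability. The lower semicontinuity of the entropy completes the proof.
\end{proof}

\section{Log-Harnack inequality}

\subsection{Non-degenerate and degenerate cases}

We return to \eqref{E}. A \emph{modulus} is a nondecreasing concave function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(1)=1$. Set
$$L_\omega(\vv)=\int_{\vv\wedge1}^1\frac{\omega(r)^2}r\d r,\qquad \vv\ge0.$$
The following conditions are understood for all $t\in[0,T]$, $x,y\in\R^n$ and $\mu,\nu\in\PP$.
\begin{enumerate}
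\item[{\bf(A1)}] There is $K\ge1$ such that $K^{-1}I_d\le a\le KI_d$ and
$$\|\si_t(x,\mu)-\si_t(y,\nu)\|\le K\{|x-y|+\W_2(\mu,\nu)\}.$$
\item[{\bf(A2)}] There is $\kappa\in L^p([0,T])$ such that $|b_t(0,\delta_0)|+\|\tilde\si_t(\delta_0)\|^2\le\kappa_t$ and
$$|b_t(x,\mu)-b_t(y,\nu)|^2+\|\tilde\si_t(\mu)-\tilde\si_t(\nu)\|^2\le\kappa_t\{|x-y|^2+\W_2(\mu,\nu)^2\}.$$
Here $p>1$, but $p=1$ is allowed if $\si$ does not depend on $x$.
\item[{\bf(A3)}] For a modulus $\omega$ and $x\ne y$,
$$\|a_t(x,\mu)-a_t(x,\nu)-a_t(y,\mu)+a_t(y,\nu)\|\le K\W_2(\mu,\nu)\,\omega(|x-y|).$$
\end{enumerate}
After enlarging $K$, we may assume that $a$ is $K$-Lipschitz too and that $\int_0^T\kappa_s\d s\le K$. Condition {\bf(A3)} with $\omega\equiv1$ follows from {\bf(A1)}.

By the usual fixed point argument and Gronwall's lemma (cf.\ \cite[Theorem 2.1]{W18}), \eqref{E} is well-posed for distributions in $\PP$, and
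\begin{equation}\label{ST}
\W_2(P_t^*\mu,P_t^*\nu)\le c\W_2(\mu,\nu),\qquad t\in[0,T].
\end{equation}
The map $P_t^*$ depends on $\si$ only through $a$. Let $\mathcal W_t(\mu,\nu)^2$ be the infimum of $\int|x-y|_t^2\,\pi(\d x,\d y)$ over all couplings $\pi$ of $\mu$ and $\nu$. By Lemma \ref{L1},
\begin{equation}\label{WT}
c^{-1}t^{-1}\W_2^2\le\mathcal W_t^2\le ct^{-(2l+1)}\W_2^2.
\end{equation}

\begin{thm}\label{T1}
Assume {\bf(A1)}--{\bf(A3)}. There is $c>0$ such that for $t\in(0,T]$ and $\mu\ne\nu$ in $\PP$,
\begin{equation}\label{ENT}
\Ent(P_t^*\nu|P_t^*\mu)\le c\,\mathcal W_t(\mu,\nu)^2+c\,\W_2(\mu,\nu)^2L_\omega(\W_2(\mu,\nu)).
\end{equation}
In particular, \eqref{MAIN} and the following assertions hold.
\begin{enumerate}
\item[$(1)$] If $L_\omega(0)<\infty$, then for every positive bounded measurable $f$,
$$P_t\log f(\nu)\le\log P_tf(\mu)+\frac c{t^{2l+1}}\W_2(\mu,\nu)^2.$$
\item[$(2)$] Under {\bf(A1)} and {\bf(A2)} alone,
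$$\Ent(P_t^*\nu|P_t^*\mu)\le c\,\W_2(\mu,\nu)^2\Big(\frac1{t^{2l+1}}+\log^+\frac1{\W_2(\mu,\nu)}\Big).$$
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{WT} and the variational formula for the entropy, it suffices to prove \eqref{ENT}. Let $\vv=\W_2(\mu,\nu)$, $\mu_s=P_s^*\mu$ and $\nu_s=P_s^*\nu$. Let $X^\mu$ and $X^\nu$ solve \eqref{E}, with initial values coupled so that $\E|X_0^\mu-X_0^\nu|_t^2=\mathcal W_t(\mu,\nu)^2$.

(a) Define
$$\xi_s^\mu=\int_s^t\e^{(s-r)\bA}\bB\tilde\si_r(\mu_r)\d\tilde W_r,\qquad a_s^\mu=a_s(\cdot-\xi_s^\mu,\mu_s),\qquad b_s^\mu=b_s(\cdot-\xi_s^\mu,\mu_s),$$
and likewise for $\nu$. Conditionally on $\tilde W$, the process $X^\mu+\xi^\mu$ is a weak solution of \eqref{SDE} with coefficients $(a^\mu,b^\mu)$, and it equals $X_t^\mu$ at time $t$. These coefficients satisfy {\bf(H)} with nonrandom $K$ and $\kappa$. By {\bf(A2)}, \eqref{ST} and Lemma \ref{L1},
\begin{equation}\label{XI}
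\E|\xi_0^\mu-\xi_0^\nu|_t^2\le\frac{c\vv^2}t,\qquad \E|\xi_s^\mu-\xi_s^\nu|^2\le c\vv^2\int_s^t\kappa_r\d r.
\end{equation}
Consequently, $\E\int_0^t\|b_s^\mu-b_s^\nu\|_\infty^2\d s\le c\vv^2$.

(b) Fix a smooth probability density $\chi$ supported in the unit ball of $\R^n$. Let $r_s=\vartheta\sqrt{t-s}$ with $\vartheta=(2K^2\sqrt T)^{-1}$. For a matrix field $D$, set
\begin{equation}\label{SM}
(\mathcal SD)_s(x)=1_{[t/2,t)}(s)\int_{\R^n}D_s(x-r_sz)\chi(z)\d z.
\end{equation}
We take $D_s=a_s(\cdot,\nu_s)-a_s(\cdot,\mu_s)$. Then $\|D_s\|_\infty\le c\vv$, $D_s$ is $2K$-Lipschitz, and $D_s$ has modulus of continuity $c\vv\omega$. Since $\int\nn\chi=0$, for $s\in[t/2,t)$ we have
\begin{equation}\label{OSC}
\|D_s-(\mathcal SD)_s\|_\infty+r_s\|\dv(\mathcal SD)_s\|_\infty\le c\min\{r_s,\vv\omega(r_s)\}.
\end{equation}
Let $F_s=(\mathcal SD)_s(\cdot-\xi_s^\nu)$, so that $\|F_s\|_\infty\le c\vv$. For $s\in[t/2,t)$,
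$$a_s^\nu-F_s=\big\{a_s(\cdot,\mu_s)+D_s-(\mathcal SD)_s\big\}(\cdot-\xi_s^\nu)\ge(K^{-1}-2Kr_s)I_d\ge0.$$
Moreover, for all $s<t$,
$$\|a_s^\nu-a_s^\mu-F_s\|_\infty\le\|D_s-(\mathcal SD)_s\|_\infty+K|\xi_s^\nu-\xi_s^\mu|,$$
and the last term can be omitted if $\si$ does not depend on $x$. If $p>1$, then \eqref{XI} and H\"older's inequality give $\int_0^t(t-s)^{-1}\E|\xi_s^\nu-\xi_s^\mu|^2\d s\le c\vv^2$. Using $\|D_s\|_\infty\le c\vv$ on $[0,t/2)$ and \eqref{OSC} on $[t/2,t)$, we obtain
\begin{align*}
\E\int_0^t\Big(\|\dv F_s\|_\infty^2+\frac{\|a_s^\nu-a_s^\mu-F_s\|_\infty^2}{t-s}\Big)\d s
&\le c\vv^2+c\int_0^1\min\{r,\vv\omega(r)\}^2\frac{\d r}r\\
&\le c\vv^2\{1+L_\omega(\vv)\}.
\end{align*}

(c) Apply Theorem \ref{T0}, conditionally on $\tilde W$, to $X^\nu+\xi^\nu$ and $X^\mu+\xi^\mu$. By the joint convexity of the entropy and steps (a) and (b),
$$\Ent(\nu_t|\mu_t)\le\E\big[\Ent(\L_{X_t^\nu|\tilde W}|\L_{X_t^\mu|\tilde W})\big]\le c\,\mathcal W_t(\mu,\nu)^2+c\vv^2\{t^{-1}+L_\omega(\vv)\}.$$
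Together with \eqref{WT}, this proves \eqref{ENT}.
\end{proof}

\begin{rem}
(i) For $\si=\lambda I_d$ we recover \cite[Theorem 2.1]{HW} and improve \cite[Theorem 3.1]{HW}. Indeed, for $l\ge1$ Lemma \ref{L1} gives
$$|x|_t^2\le ct^{-(2l-1)}\big(t^{-2}|x^{(1)}|^2+|x^{(2)}|^2\big),$$
while \cite{HW} has the factor $t^{-(4l-3)}$ in front of this weighted cost.

(ii) Assertion (1) also holds if {\bf(A3)} is replaced by the condition $\|\dv\{a_t(\cdot,\mu)-a_t(\cdot,\nu)\}\|_\infty\le K\W_2(\mu,\nu)$ of \cite{RW23}. In that case $\|\dv F_s\|_\infty\le c\vv$ for every $\vartheta$, and $\|D_s-(\mathcal SD)_s\|_\infty\le2K\vartheta\sqrt{t-s}$ on $[t/2,t)$. So it suffices to let $\vartheta\downarrow0$ in the proof.

(iii) If $a(x,\mu)=\int h(x-y)\mu(\d y)$, then {\bf(A3)} holds with $L_\omega(0)<\infty$ as soon as $\nn h$ is bounded and H\"older continuous. The divergence condition involves second derivatives of $h$.
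\end{rem}

\subsection{Sharpness}

\begin{thm}\label{T2}
\begin{enumerate}
\item[$(1)$] Let $b=0$, $\tilde\si=0$ and $\si=I_d$. There is a unit vector $v$ such that $\Ent(P_t^*\delta_v|P_t^*\delta_0)\ge c^{-1}t^{-(2l+1)}$ for all $t\in(0,T]$.
\item[$(2)$] Let $m=0$, $d=1$, $T=1$, $b=0$ and $\tilde\si=0$. For every modulus $\omega$, there is a coefficient $\si$ satisfying {\bf(A1)} and {\bf(A3)} such that
$$\Ent(P_1^*\delta_\vv|P_1^*\delta_0)\ge c^{-1}\vv^2\{1+L_\omega(\vv)\},\qquad \vv\in(0,1].$$
In particular, if $L_\omega(0)=\infty$, then \eqref{LH} fails at $t=1$ for every finite $C(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The two laws are Gaussian with covariance $\e^{t\bA}Q_t\e^{t\bA^*}$. So the entropy equals $\frac12|v|_t^2\ge(2\<Q_tv,v\>)^{-1}$. Since $l$ is minimal, we can choose $v$ with $\bB^*(\bA^*)^jv=0$ for all $j<l$. Then $\<Q_tv,v\>\le ct^{2l+1}$.

(2) (a) For $k\ge1$ let $\omega_k=\omega(2^{-k})$ and $I_k=[1-4^{-k},1-4^{-k-1})$. As $\omega(r)/r$ is nonincreasing, $2^{-k}\le\omega_k\le1$. Take $\si=\sqrt a$ with
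$$a_s(x,\mu)=1+\sum_{k\ge1}1_{I_k}(s)\,\omega_k\min\Big\{\Big|\int y\,\mu(\d y)\Big|,\,2^{-k}\Big\}\cos(2^kx).$$
Then $\frac12\le a\le\frac32$, and $a$ is $1$-Lipschitz in $x$ and in $\mu$. Condition {\bf(A3)} holds because $\omega_k\min\{2,2^kr\}\le2\omega(r)$.

Solutions are martingales, so their means are constant. Thus $P_1^*\delta_0=\L_{W_1}$. The solution $X$ starting at $\vv$ satisfies $\d X_s=\sqrt{1+h_s(X_s)}\,\d W_s$, where $h_s=0$ for $s<3/4$ and
$$h_s(x)=\omega_j(\vv\wedge2^{-j})\cos(2^jx),\qquad s\in I_j.$$

(b) For $q>0$, It\^o's formula gives
\begin{equation}\label{COS}
\E\cos(qX_s)=\e^{-q^2s/2}\cos(q\vv)-\frac{q^2}2\int_0^s\e^{-q^2(s-r)/2}\,\E[h_r(X_r)\cos(qX_r)]\d r.
\end{equation}
Since $|h|\le\vv$, it follows that $|\E\cos(qX_s)|\le\e^{-q^2s/2}+\vv$. For $j\ne k$ we have $|2^j-2^k|\ge2^{(j\vee k)-1}$. The product formula for cosines therefore yields
\begin{equation}\label{ORT}
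\Big|\E[\cos(2^jX_s)\cos(2^kX_s)]-\tfrac121_{\{j=k\}}\Big|\le c4^{-(j\vee k)}+\vv,\qquad s\in[3/4,1].
\end{equation}
The same bound holds for $W$ in place of $X$, by taking $\vv=0$.

Suppose that $2^{-k}\ge\vv$, and use \eqref{COS} with $q=2^k$ and $s=1$. The weight $\frac{q^2}2\e^{-q^2(1-r)/2}$ has mass at most $1$ on $[0,1]$, and mass $\alpha:=\e^{-1/8}-\e^{-1/2}$ on $I_k$. Hence, by \eqref{ORT},
$$\E\cos(2^kW_1)-\E\cos(2^kX_1)\ge\tfrac\alpha2\vv\omega_k-\vv(c4^{-k}+\vv).$$
As $\omega_k\ge2^{-k}$, there is a universal integer $k_0\ge1$ such that the right side is at least $\frac\alpha4\vv\omega_k$ whenever
$$k_0\le k\le k_1:=\lfloor\log_2\vv^{-1}\rfloor-k_0.$$

(c) Let $f(x)=\sum_{k=k_0}^{k_1}\omega_k\cos(2^kx)$ and $\Sigma=\sum_{k=k_0}^{k_1}\omega_k^2$, where empty sums vanish. By (b), $\E f(W_1)-\E f(X_1)\ge\frac\alpha4\vv\Sigma$. By \eqref{ORT}, $4^{-(j\vee k)}\le2^{-j-k}$ and $\vv k_1\le1$, we have $\E f(W_1)^2+\E f(X_1)^2\le c\Sigma$.

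The entropy dominates the squared Hellinger distance $\int(\sqrt{\d\mu}-\sqrt{\d\nu})^2$. So the Cauchy--Schwarz inequality gives
$$|\mu(g)-\nu(g)|^2\le2\Ent(\nu|\mu)\{\mu(g^2)+\nu(g^2)\}.$$
The choices $g=f$ and $g(x)=x$ show that $\Ent(\L_{X_1}|\L_{W_1})\ge c^{-1}\vv^2(1+\Sigma)$. Finally, a dyadic decomposition of $[\vv,1]$ gives $L_\omega(\vv)\le\Sigma+2k_0$.
\end{proof}

\section{Bismut formula}

For $\mu\in\PP$ and $\phi\in L^2(\R^n\to\R^n;\mu)$, let $\mu^\vv=\mu\circ(\mathrm{id}+\vv\phi)^{-1}$. The intrinsic derivative of a function $g$ on $\PP$ along $\phi$ is
$$D_\phi^Ig(\mu)=\lim_{\vv\downarrow0}\frac{g(\mu^\vv)-g(\mu)}\vv.$$
As in \cite[Definition 2.1]{HW}, a function on $\R^n\times\PP$ is of class $C^{1,1}$ if it is differentiable in $x$ and $L$-differentiable in $\mu$, with jointly continuous derivatives.
\begin{enumerate}
\item[{\bf(B)}] {\bf(A1)}--{\bf(A3)} hold with bounded $\kappa$, $L_\omega(0)<\infty$, $\tilde\si=0$ and $\si=\sqrt a$. The maps $b_t$ and $\si_t$ are of class $C^{1,1}$, with derivatives bounded uniformly in $t$.
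\end{enumerate}

Fix $t,\mu,\phi$, and let $X$ solve \eqref{E} with $\L_{X_0}=\mu$. Write $a_s,b_s,\si_s$ for the coefficients frozen at $P_s^*\mu$, and $a_s^\vv,b_s^\vv,\si_s^\vv$ for those frozen at $P_s^*\mu^\vv$. Under {\bf(B)}, the solution starting at $X_0+\vv\phi(X_0)$ has an $L^2$-derivative $\nn_\phi X$ at $\vv=0$, which is linear in $\phi$. The chain rule then gives
$$\dot a_s(x):=\lim_{\vv\downarrow0}\frac{a_s^\vv(x)-a_s(x)}\vv=\E\big\<D^Ia_s(x,\cdot)(P_s^*\mu)(X_s),\nn_\phi X_s\big\>,$$
and the same formula for $\dot b_s(x)$. For these two facts see \cite[Lemma 5.2 and Theorem 2.1]{BRW}. By \eqref{ST}, $\dot a$ and $\dot b$ are bounded by $c\|\phi\|_{L^2(\mu)}$, and $\dot a_s$ has modulus of continuity $c\|\phi\|_{L^2(\mu)}\omega$.

Let $\dot F=\mathcal S\dot a$, with $\mathcal S$ as in \eqref{SM}. Let $\Lambda_s(x)$ be the solution of the matrix equation $\si_s\Lambda_s+\Lambda_s\si_s=\dot a_s-\dot F_s$. Let $U$ solve the linear equation
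$$\d U_s=(\bA-\bB\bB^*Q_{t-s}^{-1})U_s\d s+\bB\{\nn_{U_s}\si_s+\Lambda_s\}(X_s)\d W_s,\qquad U_0=\phi(X_0),$$
on $[0,t)$. With $\zeta$ the score of $X$, extended by zero to $s<t/2$, set
$$\Xi_s=\si_s(X_s)^{-1}\Big\{\bB^*Q_{t-s}^{-1}U_s+\big[\nn_{U_s}b_s+\dot b_s-\tfrac12\dv\dot F_s-\tfrac12\dot F_s\zeta_s\big](X_s)\Big\}.$$

\begin{thm}\label{T3}
Assume {\bf(B)}. For every bounded measurable $f$,
\begin{equation}\label{BS}
D_\phi^IP_tf(\mu)=\E\bigg[f(X_t)\int_0^t\<\Xi_s,\d W_s\>\bigg].
\end{equation}
This expression is linear in $\phi$, and
\begin{equation}\label{GR}
|D_\phi^IP_tf(\mu)|\le\frac{c\|\phi\|_{L^2(\mu)}}{t^{l+1/2}}\big\{P_tf^2(\mu)-(P_tf(\mu))^2\big\}^{1/2}.
\end{equation}
\end{thm}

For $l\ge1$, the corresponding estimate in \cite{HW} has the rate $t^{-(2l-1/2)}$. It is proved there on every $\mathscr P_k$ with $k>1$, whereas we consider only $k=2$.

\begin{proof}
Let $\varpi_s=1_{\{s<t/2\}}+\omega(r_s)$, so that $\int_0^t\varpi_s^2(t-s)^{-1}\d s\le c$. As in \eqref{OSC},
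$$\|\Lambda_s\|_\infty+r_s\|\dv\dot F_s\|_\infty\le c\|\phi\|_{L^2(\mu)}\varpi_s.$$
Hence Lemmas \ref{L1}--\ref{L3} give
\begin{equation}\label{U}
\sup_{s<t}\frac{\E|U_s|^2}{t-s}+\E\int_0^t|\Xi_s|^2\d s\le\frac{c\|\phi\|_{L^2(\mu)}^2}{t^{2l+1}}.
\end{equation}
So \eqref{GR} follows from \eqref{BS}. In the proof of \eqref{BS}, constants may depend on $t,\phi,f$, and all limits are taken as $\vv\downarrow0$.

(a) Carry out the construction in the proof of Theorem \ref{T0} with
$$(\bar a,\bar b)=(a^\vv,b^\vv),\qquad F=\mathcal S(a-a^\vv),\qquad \bar X_0=X_0+\vv\phi(X_0).$$
By step (b) in the proof of Theorem \ref{T1}, this $F$ is admissible and $\mathcal E\le c\vv^2$. We obtain $\hat X,V,w,\gamma$ on a probability space depending on $\vv$. On that space we construct $(X,U,\Xi)$ from $\hat X_0$ and $W$. The law of $(X,U,\Xi,W)$ does not depend on $\vv$.

Since $\|F_s\|_\infty\le c\vv$ and $\E\int_0^t|w_s(\hat X_s)|^2\d s\le c\vv^2$, Gronwall's lemma gives $\E\sup_{s\le t}|\hat X_s-X_s|^2\le c\vv^2$. Also $\hat X_s$ and $X_s$ have the same law. Let $\pi$ be one of the measures $\d s$, $(t-s)^{-1}\d s$ and $\delta_t$. Approximating $g$ by compactly supported Lipschitz functions, we see that
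\begin{equation}\label{CV}
g^\vv\to g\ \text{ in }L^2(\pi(\d s)\L_{X_s})\quad\Longrightarrow\quad\int\E|g_s^\vv(\hat X_s)-g_s(X_s)|^2\pi(\d s)\to0.
\end{equation}

(b) Let $\Lambda^\vv=\vv^{-1}(\si^\vv-\sqrt{a-F})$. We have the pointwise limits
$$\Lambda^\vv\to\Lambda,\qquad \vv^{-1}w\to\tfrac12(\dv\dot F+\dot F\zeta),\qquad \vv^{-1}(b^\vv-b)\to\dot b.$$
The three families are dominated by $c\varpi_s$, $c(\varpi_s/r_s+|\zeta_s|)$ and $c$, respectively. So \eqref{CV} applies to the first with $\pi=(t-s)^{-1}\d s$, and to the other two with $\pi=\d s$.

Let $G_s^\vv=\int_0^1\nn\si_s^\vv(\hat X_s+rV_s)\d r$. It is bounded, and $G_s^\vv-\nn\si_s(X_s)\to0$ in probability by {\bf(B)} and \eqref{V}. The process $\vv^{-1}V-U$ starts at $0$ and satisfies the hypothesis of Lemma \ref{L2} with
$$z_s=\|G_s^\vv-\nn\si_s(X_s)\|\,|U_s|+\|\Lambda_s^\vv(\hat X_s)-\Lambda_s(X_s)\|.$$
By \eqref{U}, \eqref{CV} and dominated convergence, $\E\int_0^tz_s^2(t-s)^{-1}\d s\to0$. Thus
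$$\sup_{s<t}\E|\vv^{-1}V_s-U_s|^2+\E\int_0^t|\bB^*Q_{t-s}^{-1}(\vv^{-1}V_s-U_s)|^2\d s\to0.$$
We insert these limits in \eqref{GA} and expand $b_s^\vv(\hat X_s+V_s)-b_s^\vv(\hat X_s)$ as we did for $\si^\vv$. This gives
\begin{equation}\label{GX}
\E\int_0^t|\vv^{-1}\gamma_s+\Xi_s|^2\d s\to0.
\end{equation}

(c) Take $k=1$ in step (c) of the proof of Theorem \ref{T0}, and write $\tau=\tau_1$ and $R=R^1$. Then $\P(\tau<t)\le c\vv^2$ and $\E\sup_sR_s^4\le c$. Moreover, $P_tf(\mu^\vv)=\E[R_tf(Y_t^1)]$, and $Y_t^1=\hat X_t$ on $\{\tau=t\}$. By H\"older's inequality,
$$P_tf(\mu^\vv)-P_tf(\mu)=\E[(R_t-1)f(\hat X_t)]+O(\vv^{3/2}).$$
Now $R_s-1=-\int_0^{s\wedge\tau}R_r\<\gamma_r,\d W_r\>$. Since $\int_0^\tau|\gamma_s|^2\d s$ is at most $1$ and has mean $O(\vv^2)$, we get $\E\sup_s|R_s-1|^2\to0$. The BDG inequality and \eqref{GX} then yield
$$\E\bigg|\frac{R_t-1}\vv-\int_0^t\<\Xi_s,\d W_s\>\bigg|\to0.$$
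Finally, $\E|f(\hat X_t)-f(X_t)|^2\to0$ by \eqref{CV} with $\pi=\delta_t$. This proves \eqref{BS}.
\end{proof}

\section{Exponential ergodicity in entropy}

Let the coefficients of \eqref{E} be independent of time, and consider $t\in[0,\infty)$. The next assumption covers the dissipativity conditions used in \cite{HW}.
\begin{enumerate}
\item[{\bf(C)}] {\bf(A1)} and {\bf(A2)} hold. There are a positive definite matrix $G$ and constants $\theta_2>\theta_1\ge0$ such that for all $x,y,\mu,\nu$,
\begin{align*}
&2\big\<G(x-y),\ \bA(x-y)+\bB\{b(x,\mu)-b(y,\nu)\}\big\>\\
&\quad+\|G^{1/2}\bB\{\si(x,\mu)-\si(y,\nu)\}\|_{HS}^2+\|G^{1/2}\bB\{\tilde\si(\mu)-\tilde\si(\nu)\}\|_{HS}^2\\
&\le\theta_1\W_2(\mu,\nu)^2-\theta_2|x-y|^2.
\end{align*}
\end{enumerate}

\begin{thm}\label{T4}
Assume {\bf(C)}, and let $\theta=(\theta_2-\theta_1)/\|G\|$. Then $P_t^*$ has a unique invariant measure $\bar\mu\in\PP$. For $\mu\in\PP\setminus\{\bar\mu\}$ put
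$$E_t=\e^{-\theta t}\min\{\W_2(\mu,\bar\mu)^2,\Ent(\mu|\bar\mu)\}.$$
There is $c>0$, independent of $\mu$, such that for all $t\ge1$,
$$\W_2(P_t^*\mu,\bar\mu)^2\le cE_t,\qquad \Ent(P_t^*\mu|\bar\mu)\le cE_t\log(\e+E_t^{-1}).$$
If moreover {\bf(A3)} holds with $L_\omega(0)<\infty$, then $\Ent(P_t^*\mu|\bar\mu)\le cE_t$.
\end{thm}

\begin{proof}
(a) Let $X$ and $Y$ be solutions driven by the same noise. By It\^o's formula and {\bf(C)}, $\e^{\theta t}\E\<G(X_t-Y_t),X_t-Y_t\>$ is nonincreasing. Hence
\begin{equation}\label{CT}
\W_2(P_t^*\mu,P_t^*\nu)^2\le c\e^{-\theta t}\W_2(\mu,\nu)^2,\qquad t\ge0.
\end{equation}
For large $t$, the map $P_t^*$ is thus a strict contraction of the complete space $\PP$. By the semigroup property, its fixed point $\bar\mu$ is the unique invariant measure.

(b) We prove the Talagrand inequality $\W_2(\mu,\bar\mu)^2\le c\Ent(\mu|\bar\mu)$ by the argument of Djellout, Guillin and Wu \cite{DGW}. By truncation and the lower semicontinuity of $\W_2$, we may assume that $\mu=f\bar\mu$ with $f$ and $1/f$ bounded.

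Freeze the distribution argument at $\bar\mu$. Let $X$ be the stationary solution, in the filtration generated by $(X_0,W,\tilde W)$, and let $\Q=f(X_t)\P$. Under $\Q$, the process $(W,\tilde W)$ is a Brownian motion plus a drift $u$ with $\frac12\E_\Q\int_0^t|u_s|^2\d s\le\Ent(\mu|\bar\mu)$. Let $Y$ solve the frozen equation from $X_0$, driven by this $\Q$-Brownian motion. The frozen noise coefficients are bounded, so {\bf(C)} and Young's inequality give
$$\E_\Q|X_t-Y_t|^2\le c\,\E_\Q\int_0^t|u_s|^2\d s\le c\Ent(\mu|\bar\mu),$$
with $c$ independent of $t$. Under $\Q$, $X_t$ has law $\mu$, and the law of $Y_0$ is at most $\|f\|_\infty\bar\mu$. The frozen equation also satisfies \eqref{CT}, so the $\Q$-law of $Y_t$ tends to $\bar\mu$ in $\W_2$ as $t\to\infty$. This proves the inequality.

(c) By (a) and (b), both $\W_2(P_t^*\mu,\bar\mu)^2$ and $\W_2(P_{t-1}^*\mu,\bar\mu)^2$ are at most $cE_t$. Apply Theorem \ref{T1} at time $1$ to $P_{t-1}^*\mu$ and $\bar\mu$. Since $r\mapsto r\log(\e+r^{-1})$ is increasing, the entropy bounds follow.
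\end{proof}

For example, let $m=d$, $A=0$, $M=I_d$ and $b(x,\mu)=-x^{(1)}-x^{(2)}+b_0(x,\mu)$. The linear part of the drift is a stable matrix, and its Lyapunov equation provides $G$. So {\bf(C)} holds whenever $a$ is bounded and uniformly elliptic and $b_0,\si,\tilde\si$ have small enough Lipschitz constants.

\end{document}
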